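\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Critical points of renormalized area \\ without a nondegeneracy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\olY}{\overline{Y}}
\newcommand{\olA}{\overline{A}}
\newcommand{\olnu}{\overline{\nu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
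\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\maketitle

\begin{abstract}
We prove that a minimal disc in $\HH^n$ is a critical point of the renormalized area $\calA$ only if it is totally
geodesic. No nondegeneracy, embeddedness or curvature bound is assumed, and the codimension is arbitrary. The same
holds for every topological type if the holonomy is allowed to vary. When the ambient manifold is fixed, the disc is
the only topological type which is rigid in all convex cocompact hyperbolic manifolds. We also show that $\calA$ has a
degenerate critical point in $\HH^3$, which answers a question of Alexakis and Mazzeo, and that their rigidity theorem
fails in $\HH^4$.
\end{abstract}

\section{Introduction}
A complete minimal surface $Y$ in hyperbolic space, such as those constructed by Anderson \cite{An}, has infinite area.
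When $Y$ is regular at infinity, Graham and Witten \cite{GW} extracted from this a finite part $\calA(Y)$, the
renormalized area. In the AdS/CFT correspondence it computes Wilson loops and entanglement entropy. Alexakis and Mazzeo
\cite{AM} began its variational study. They proved that
\[
\calA(Y) = -2\pi\chi(Y) - \frac12\int_Y |A|^2,
\]
where $A$ is the second fundamental form, and they showed that the first variation of $\calA$ is given by the
coefficient $u_3$ in the expansion of $Y$ at its boundary curve. Marx-Kuo \cite{MK} extended the variational
formul\ae\ to all dimensions and codimensions.

Call $Y$ \emph{nondegenerate} if it has no nonzero $L^2$ Jacobi field. Such a surface is critical for $\calA$, amongst
minimal surfaces, exactly when $u_3=0$. Alexakis and Mazzeo deduced that a nondegenerate critical point in $\HH^3$ with
connected embedded boundary is a totally geodesic disc, and they asked whether degenerate critical points exist.
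Gursky, Nguyen and Tyrrell \cite{GNT} recently obtained rigidity in higher codimension. They assume nondegeneracy (or
criticality in a larger class of nonminimal surfaces, which also forces $u_3=0$), and in addition either that
$|A|^2<2$ or that $\int|A|^2$ is sufficiently small. All of these proofs apply a maximum principle to a surface with
$u_3=0$. At a degenerate critical point one knows only that $u_3$ is the leading coefficient of some decaying Jacobi
field.

Our main result needs none of these hypotheses. Throughout, surfaces are connected, $\calC^{3,\alpha}$ up to infinity,
and orthogonal to the boundary there. Precise definitions are in \S 2 and \S 3.

\begin{theorem}\label{th:main}
An immersed minimal disc in $\HH^n$, $n\geq 3$, is a critical point of $\calA$ if and only if it is totally geodesic.
More generally, an equivariant minimal surface of any topological type is critical with respect to deformations in
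which the holonomy may vary if and only if it is totally geodesic.
\end{theorem}

This contains both rigidity theorems of \cite{GNT}. It removes their nondegeneracy assumption, and gives a simple
value for the gap.

\begin{corollary}\label{co:gap}
Let $Y\subset\HH^n$ be a properly embedded critical point of $\calA$. If $|A|^2\leq 2$ everywhere, or if
$\int_Y|A|^2\leq 4\pi$, then $Y$ is a totally geodesic disc.
\end{corollary}

For a fixed ambient manifold, the topological hypothesis in Theorem \ref{th:main} is the best possible.

\begin{theorem}\label{th:top}
Let $\Sigma$ be a compact connected surface with nonempty boundary. If $\Sigma$ is a disc, then in every convex
cocompact hyperbolic manifold, every critical point of $\calA$ of type $\Sigma$ is totally geodesic. If $\Sigma$ is not
a disc, then some convex cocompact hyperbolic $3$-manifold contains a properly embedded, nondegenerate critical point
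of type $\Sigma$ which is not totally geodesic.
\end{theorem}

Our last result concerns other topological types in hyperbolic space itself.

\begin{theorem}\label{th:space}
\begin{itemize}
\item[(a)] A properly embedded, stable critical point of $\calA$ in $\HH^3$ with connected boundary is a totally
geodesic disc, whether or not it is assumed nondegenerate.
\item[(b)] There is an embedded catenoid in $\HH^3$ which is a degenerate critical point of $\calA$.
\item[(c)] For every odd $m\geq3$, the $(2,m)$ torus knot bounds a properly embedded minimal M\"obius band in $\HH^4$
which is a strictly stable, hence nondegenerate, critical point of $\calA$.
\end{itemize}
\end{theorem}

Part (b) answers the question from \cite{AM}. Part (c) shows that the rigidity theorem proved there is false in
codimension two. We do not obtain a complete classification in $\HH^3$: for connected boundary, the case of a
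degenerate, unstable surface of positive genus remains open.

The proof of Theorem \ref{th:main} constructs a Jacobi field along which the derivative of $\calA$ is an integral of
squares. The idea comes from Higgs bundles. On a closed surface, Hitchin \cite{Hi} showed that the energy of a harmonic
map is a moment map for the circle action, so its gradient vanishes only at fixed points. For the corresponding moduli
spaces of closed equivariant minimal surfaces see \cite{GU}, \cite{LM}, \cite{HLT}. The invariance of the renormalized
area of discs under the circle action appears in the physics literature \cite{KLM}. We write down the analogue of
Hitchin's gradient on a complete surface and control it at infinity. No Higgs bundle theory is needed.

Theorem \ref{th:space} also builds on earlier work. Part (a) keeps track of a sign in the osculating circle argument
of \cite{AM}. The catenoid in (b) is the one which P\'ampano and Tyrrell \cite{PT} showed to maximize $\calA$ amongst
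catenoids; what we add is that it is critical under all deformations. The formula for the surfaces in (c) is modelled
on Penskoi's use of Lam\'e functions for minimal surfaces in spheres \cite{Pe}. For even $m$ it gives annuli. Kobayashi
and Wang \cite{KW} have constructed minimal annuli in $\HH^4$ which double to Willmore tori. Ours may well be among
theirs, and we claim no novelty for the existence of these annuli.

The paper is organized as follows. The boundary asymptotics and linear theory are collected in \S 2, and \S 3
characterizes critical points by a Lagrange multiplier. Theorem \ref{th:main} and its corollary are proved in \S 4.
Surfaces in $\HH^3$ are treated in \S 5, the nondegenerate examples in \S 6, and the remaining questions in \S 7.

\section{Preliminaries}
\subsection{Equivariant minimal surfaces}
We regard $\HH^n$ both as the unit ball and as the hyperboloid in $\RR^{n,1}$. Let $G$ be its isometry group. The Lie
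algebra is $\frakg=\wedge^2\RR^{n,1}$, where $(v\wedge w)z=\la v,z\ra w-\la w,z\ra v$. Its invariant form satisfies
$\la S,v\wedge w\ra=\la Sv,w\ra$. We also fix a Euclidean norm $\|\cdot\|$ on $\frakg$.

Let $\olY$ be a compact connected surface with interior $Y$ and nonempty boundary $\del Y$, and let $\widetilde Y$ be
the universal cover of $\olY$. An \emph{equivariant minimal surface} consists of a homomorphism
$\varrho:\pi_1(Y)\to G$, the holonomy, and a $\varrho$-equivariant $\calC^{3,\alpha}$ immersion $f$ of $\widetilde Y$
into the closed ball. We require that $f$ send exactly the boundary to the unit sphere, meet the sphere orthogonally,
and be minimal in the interior. Surfaces in a convex cocompact quotient $\HH^n/\Gamma$ are those for which $\varrho$
takes values in $\Gamma$. By \cite{To}, they include all the surfaces in the moduli spaces of \cite{AM}.

Write $X$ for the corresponding map to the hyperboloid. The induced metric $g$, the bundle $E=X^\perp=TY\oplus NY$ and
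the second fundamental form $A$ all descend to $Y$. For any immersion, the mean curvature vector and Gauss curvature
satisfy
\[
H=\mathrm{tr}\,A=\Delta X-2X,\qquad K+1=\tfrac12(|H|^2-|A|^2).
\]
By \cite[Proposition 3.1]{AM}, the renormalized area of a surface meeting the boundary orthogonally, minimal or not, is
\begin{equation}\label{eq:A}
\calA(Y)=-2\pi\chi(Y)+\int_Y(K+1)\,dV.
\end{equation}
For equivariant surfaces we take this as the definition. The Jacobi operator on $NY$ is
\[
L\psi=\Delta\psi-2\psi+\sum_{i,j}\la\psi,A(e_i,e_j)\ra A(e_i,e_j).
\]
We write $\calK$ for its $L^2$ nullspace, and call $Y$ stable if $-L\geq 0$.

\subsection{Behaviour at the boundary}
Choose conformal coordinates $(s,x)$ on a collar of each boundary circle, with $s$ periodic and $\del Y=\{x=0\}$. In
these coordinates $f$ is still $\calC^{3,\alpha}$, and we use them to define the smooth structure of $\olY$. Extend $x$
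to a positive function on $Y$. Estimates for quantities with values in $\RR^{n,1}$ or $\frakg$ are understood over
compact subsets of $\widetilde Y$.

Put $r=\frac12(1-|f|^2)$, so that $r/x$ is positive and $\calC^{2,\alpha}$. Then
\[
X=r^{-1}\left(\tfrac12(1+|f|^2),f\right),\qquad g=e^{2\omega}x^{-2}(ds^2+dx^2),\quad \omega\in\calC^{2,\alpha}.
\]
A Euclidean unit normal $\olnu\in\calC^{2,\alpha}$ corresponds to the hyperbolic unit normal
\[
N=(f\cdot\olnu,\olnu)+(f\cdot\olnu)X.
\]
This extends $NY$ to $\olY$. Since $f\cdot\olnu=0$ on $\del Y$, both $xX$ and $N$ are $\calC^1$ up to the boundary.

Let $\olA$ and $\overline H$ denote the Euclidean second fundamental form and its trace. Minimality means that
$r\overline H\cdot\olnu=2f\cdot\olnu$. Differentiating at $\del Y$ in a tangent direction $e$ gives
$2\olA(e,f)=(f\cdot e)\overline H$. Hence the trace-free part $\olA^\circ$ vanishes on $\del Y$. Since
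$\la A,N\ra=r^{-1}\olA^\circ\cdot\olnu$, the components of $A$ in the coordinates $(s,x)$ are continuous up to $x=0$.
In particular $|A|=\calO(x^2)$, and by interior estimates $|\nabla^jA|=\calO(x^2)$ for every $j$. The formula
$K=-e^{-2\omega}(1+x^2(\omega_{ss}+\omega_{xx}))$ now shows that $\omega=\calO(x^2)$.

Define the \emph{Neumann datum} of $Y$ to be the normal field
\[
\sigma=A(\del_x,\del_x)\big|_{x=0}.
\]
In the upper half-space, write $Y$ as a graph $\frac12\kappa z^2+u_3z^3+o(z^3)$ over the vertical cylinder on its
boundary curve $\gamma$, where $z$ is the height and $\kappa$ the curvature. Then $\sigma=3|\gamma_s|^2u_3$; see
\cite[\S2.3]{AM}.

\subsection{Decaying solutions}
Sobolev spaces, and the H\"older spaces $\Lambda^{j,\alpha}$, are taken with respect to $g$. Hardy's inequality gives
$\int|\nabla w|^2\geq\frac15\int w^2$ for $w$ supported in a thin collar. It follows that the spectrum of $-\Delta$ on
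$Y$ is bounded away from zero.

\begin{lemma}\label{le:barrier}
Let $m\geq0$, $\mu>\frac12$ and $\mu(\mu-1)<m$. If $w\in H^1(Y)$ is continuous and nonnegative, and
$\Delta w\geq(m-o(1))w-Cx^\mu$ weakly near $\del Y$, then $w=\calO(x^\mu)$.
\end{lemma}
\begin{proof}
Choose $m'$ with $\max\{\mu(\mu-1),-\frac18\}<m'<m$. We have $x^\mu\in H^1$ and
$\Delta x^\mu=e^{-2\omega}\mu(\mu-1)x^\mu$. So on a thin collar, and for $C'$ large, $w_1=(w-C'x^\mu)_+$ lies in
$H^1_0$ and satisfies $\int|\nabla w_1|^2+m'w_1^2\leq0$. Hardy's inequality gives $w_1=0$.
\end{proof}

Since $|A|\to0$, the operator $L:H^2\to L^2$ is Fredholm and self-adjoint. Kato's inequality, Lemma \ref{le:barrier}
and the Schauder estimates then show that
\begin{equation}\label{eq:fred}
L:x\Lambda^{2,\alpha}\longrightarrow x\Lambda^{0,\alpha}\quad\mbox{has nullspace $\calK$ and range }
x\Lambda^{0,\alpha}\cap\calK^\perp.
\end{equation}

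The next lemma uses the classical device of regarding $\del_s^2+\del_x^2+4x^{-1}\del_x$ as the Laplacian $\Delta_6$ on
$\RR^6=\{(s,y):y\in\RR^5\}$, acting on functions of $s$ and $x=|y|$.

\begin{lemma}\label{le:lead}
If $\phi\in\calK$, then $x^{-2}\phi$ is $\calC^1$ up to $\del Y$. Its boundary value $\phi_2$ vanishes identically only
if $\phi=0$.
\end{lemma}
\begin{proof}
Take a local $\calC^{2,\alpha}$ orthonormal normal frame, with connection form $\theta\in\calC^{1,\alpha}$. We may
assume that $\theta(\del_x)=\calO(x)$. To arrange this, rotate the frame by $\exp P$, where $P\in\calC^{2,\alpha}$
satisfies $P=0$ and $P_x=-\theta(\del_x)$ on $x=0$. Write $\phi=x^2v$ in this frame. As $\omega=\calO(x^2)$, the
equation $L\phi=0$ gives
\begin{equation}\label{eq:six}
|\Delta_6v|\leq C(|v|+|\del v|).
\end{equation}
Because $\phi\in H^1(Y)$, we have $v\in H^1_{\mathrm{loc}}(\RR^6)$. The axis $y=0$ has zero capacity, so
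(\ref{eq:six}) holds across it. Hence $v\in W^{2,p}_{\mathrm{loc}}$ for all finite $p$, and $v\in\calC^1$.

Suppose $\phi\neq0$. By Aronszajn's theorem \cite{Ar}, a nonzero vector-valued solution of (\ref{eq:six}) vanishes to
finite order at any given point, which we take to be the origin. Such a solution equals a nonzero homogeneous harmonic
polynomial of some degree $d$, up to an error $o(|(s,y)|^d)$; see \cite{CF}. This polynomial has the form
$\sum a_js^{d-2j}|y|^{2j}$. Harmonicity determines every $a_j$ linearly from $a_0$, so $a_0\neq0$. Thus $v$ is not
identically zero on the axis.
\end{proof}

\section{The first variation and the condition for criticality}
\subsection{Deformations}
By a \emph{deformation} of $Y$ we mean a family
\begin{equation}\label{eq:def}
X_t(p)=G_t(p)\exp_{X(p)}\varphi_t(p),\qquad G_0=I,\quad\varphi_0=0.
\end{equation}
Here $\varphi_t$ is a smooth curve in $x\Lambda^{2,\alpha}(NY)$. The maps $G_t:\widetilde Y\to G$ are smooth in
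$(t,p)$, are independent of $x$ on a fixed collar, and satisfy
\[
G_t\circ\delta=\varrho_t(\delta)\,G_t\,\varrho(\delta)^{-1},\qquad\delta\in\pi_1(Y),
\]
for a family of homomorphisms $\varrho_t$. Thus $G_t$ moves the boundary curve, $\varphi_t$ is a decaying correction,
and $X_t$ has holonomy $\varrho_t$.

We say that $Y$ is \emph{critical} if $\frac{d}{dt}\calA(X_t)|_{t=0}=0$ for every deformation through minimal surfaces
with $\varrho_t=\varrho$. It is \emph{freely critical} if this holds with no restriction on $\varrho_t$. For discs the
two notions coincide.

Let $\calZ$ be the space of smooth maps $\zeta:\widetilde Y\to\frakg$, independent of $x$ near the boundary, such that
$\zeta\circ\delta-\Ad_{\varrho(\delta)}\zeta$ is constant for each $\delta$. These constants form a cocycle. Let
$\calZ_0$ be the subspace where the cocycle vanishes. For any deformation, $\dot G\in\calZ$.

Conversely, every cocycle comes from an element of $\calZ$, and every $\zeta\in\calZ$ equals $\dot G$ for some $G_t$,
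with $\varrho_t=\varrho$ when $\zeta\in\calZ_0$. To see this, cut $\olY$ into a disc along arcs which are vertical near
the boundary. The sides $\beta_j$ and $\delta_j\beta_j$ of this disc are paired by free generators $\delta_j$ of
$\pi_1(Y)$. Take cutoff functions $\vartheta_j$, independent of $x$ near the boundary, equal to $1$ near
$\delta_j\beta_j$ and to $0$ near the other sides. Given $B_j\in\frakg$, set
\[
G'_t=\exp\Big(t\sum\vartheta_jB_j\Big),\qquad\varrho_t(\delta_j)=e^{tB_j}\varrho(\delta_j),
\]
and extend $G'_t$ equivariantly. The cocycle of $\dot G'$ has value $B_j$ on $\delta_j$. If this is the cocycle of
$\zeta$, take $G_t=G'_t\exp t(\zeta-\dot G')$.

We need to know that the second fundamental form of $G\exp_X\varphi$ lies in $x\Lambda^{0,\alpha}$ and depends smoothly
on $\varphi$ and on any finite set of parameters in $G$. When $\varphi=0$, the immersion $Gf$ is $\calC^{3,\alpha}$. It
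is orthogonal to the sphere because $G$ is independent of $x$. In orthonormal frames, its hyperbolic second fundamental
form is therefore $\calC^{1,\alpha}$ up to the boundary and vanishes there.

The dependence on $\varphi$ is through a quasilinear operator with uniformly bounded coefficients. Indeed, $G^{-1}dG$
has norm $\calO(x)$ on unit vectors, and likewise for its derivatives, while
\begin{equation}\label{eq:Ad}
\|\Ad_h^{\pm1}\|=\calO(x^{-1})\quad\mbox{if $h\in G$ takes the origin to $X$.}
\end{equation}
This proves the claim. In particular $\calA(X_t)$ is smooth in $t$, and (\ref{eq:A}) may be differentiated under the
integral sign.

\subsection{Lagrange multipliers}
Let $\xi$ be a variation field along $X$, with normal part $\psi$. The variation of $H$ is $L\psi$. Write the variation
of $(K+1)\,dV$ as $\calV(\xi)\,dV$. By the Gauss and Codazzi equations,
\[
\calV(\xi)=\mathrm{div}\Big((K+1)\xi^T-\sum_i\la\nabla_{e_i}\psi,A(e_i,\cdot)\ra\Big).
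\]
Both $\calV(\xi)$ and $L\psi$ vanish for Killing fields. They therefore descend to $Y$ whenever $\xi$ is equivariant
modulo Killing fields. For $\phi\in\calK$ put
\[
I_\phi(\xi)=\lim_{\e\to0}\int_{x>\e}\big(\calV(\xi)+\la\phi,L\psi\ra\big)\,dV.
\]
Along a deformation (\ref{eq:def}), the derivative of $\calA$ is $I_0(\dot GX+\dot\varphi)$.

\begin{lemma}\label{le:bdry}
Suppose that $\xi$ is a section of $E$ over $Y$ with $|\xi|=\calO(x^{-1})$, and that $x\psi\to\psi_0$ and
$|\nabla(x\psi)|\to0$ uniformly as $x\to 0$. Then
\begin{equation}\label{eq:bdry}
I_\phi(\xi)=\int_{\del Y}\la3\phi_2-\sigma,\psi_0\ra\,ds.
\end{equation}
This applies to $\xi\in x\Lambda^{2,\alpha}(NY)$, with $\psi_0=0$. It also applies to $\xi=\zeta X$ whenever $\zeta$ is
equivariant, smooth in the interior and continuous up to the boundary, with $x\|\del\zeta\|\to0$.
\end{lemma}
\begin{proof}
On $\{x=\e\}$, let $\nu$ be the outward unit normal and $T$ the unit tangent. The length element is
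$(1+o(1))\e^{-1}ds$, and
\begin{gather*}
\nabla_\nu\psi=\e^{-1}(\psi_0+o(1)),\qquad\nabla_T\psi=o(\e^{-1}),\qquad A(\nu,\nu)=\e^2(\sigma+o(1)),\\
\phi=\e^2(\phi_2+o(1)),\qquad\nabla_\nu\phi=-2\e^2(\phi_2+o(1)),\qquad K+1=\calO(\e^4).
\end{gather*}
The divergence theorem and Green's formula give (\ref{eq:bdry}). For the last assertion, the components of $x\psi$ are
$\la\zeta(xX),N\ra$, and $xX$ and $N$ are $\calC^1$ up to the boundary.
\end{proof}

For $\phi=0$, formula (\ref{eq:bdry}) is the first variation formula of \cite{AM} and \cite{MK}. Conformal vector
fields span every tangent space of the sphere. Hence the boundary values $\psi_0$ arising from $\zeta\in\calZ_0$ are
uniformly dense in the continuous normal fields along $\del Y$.

\begin{proposition}\label{pr:crit}
$Y$ is critical if and only if $\sigma=3\phi_2$ for some $\phi\in\calK$. If $Y$ is freely critical, then this $\phi$
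also satisfies $I_\phi(\zeta X)=0$ for every $\zeta\in\calZ$.
\end{proposition}
\begin{proof}
If $\sigma=3\phi_2$, then along any deformation through minimal surfaces with fixed holonomy,
\[
\tfrac{d}{dt}\calA(X_t)\big|_{t=0}=I_0(\dot GX+\dot\varphi)=I_\phi(\dot GX+\dot\varphi)=0.
\]

For the converse, let $\calZ'=\calZ_0$ if $Y$ is critical, and $\calZ'=\calZ$ if it is freely critical. Define
\[
\Theta:\calZ'\to\calK^*,\qquad\Theta(\zeta)(\phi)=\int_Y\la\phi,L(\zeta X)^\perp\ra\,dV.
\]
On $\calZ_0$ this equals $3\int\la\phi_2,\psi_0\ra\,ds$. By Lemma \ref{le:lead} and density, $\Theta$ maps some
finite-dimensional subspace $W\subset\calZ_0$ isomorphically onto $\calK^*$.

Let $\zeta\in\ker\Theta$, and choose $G_t$ with $\dot G=\zeta$. Consider the mean curvature of $G_te^w\exp_X\varphi$,
transported and projected to $NY$, where $w\in W$ and $\varphi\in x\Lambda^{2,\alpha}\cap\calK^\perp$. Its differential
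in $(w,\varphi)$ at the origin is $L((wX)^\perp+\varphi)$. By (\ref{eq:fred}) this is an isomorphism onto
$x\Lambda^{0,\alpha}$. The implicit function theorem gives $w_t$ and $\varphi_t$ for which the surface is minimal. Then
$\Theta(\zeta+\dot w)=0$, so $\dot w=0$. Since $I_0(\dot\varphi)=0$, criticality implies $I_0(\zeta X)=0$.

Thus $\zeta\mapsto I_0(\zeta X)$ factors through $\Theta$. In other words, there is a $\phi\in\calK$ with
$I_\phi(\zeta X)=0$ for all $\zeta\in\calZ'$. Taking $\zeta\in\calZ_0$ in (\ref{eq:bdry}) gives $\sigma=3\phi_2$.
\end{proof}

For embedded surfaces in $3$-manifolds, the condition $\sigma=3\phi_2$ is the one in \cite[Corollary 6.1]{AM}. So our
critical points are exactly the critical points of $\calA$ on the Banach manifolds constructed there. The surfaces
considered in \cite{GNT} have $\sigma=0$, and hence are critical in our sense.

\section{A Jacobi field which increases renormalized area}
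Let $\mathfrak{so}(E)=\{S\in\frakg:SX=0\}$ be the bundle of skew endomorphisms of $E$, with the connection $\nabla$
induced from $\HH^n$. Let $J=e_1\wedge e_2$, where $e_1,e_2$ is an oriented orthonormal tangent frame. Thus $J$ rotates
$TY$ through a right angle and annihilates $NY$, and $|\nabla J|=|A|$. If $Y$ is not orientable, then $J$ and the
sections $S$, $\eta$ below are twisted by the orientation bundle.

For $S=J+\eta$ with $\eta\in H^1(\mathfrak{so}(E))$, put
\[
\calE(S)=\int_Y\Big(|\nabla S|^2+\sum_i|\eta e_i|^2\Big)\,dV.
\]
Since $\nabla J\in L^2$ and the spectrum of $-\Delta$ is bounded away from zero, this quadratic functional is coercive.
From now on $S$ denotes its minimizer. It is smooth in the interior and satisfies
\begin{equation}\label{eq:EL}
\Delta S=\sum_ie_i\wedge\eta e_i.
\end{equation}
Define a $\frakg$-valued $1$-form on the interior of $\widetilde Y$ by
\begin{equation}\label{eq:a}
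a(v)=b(v)+c(v)\wedge X,\qquad b(v)=\nabla_{Jv}S,\qquad c(v)=\eta Jv.
\end{equation}
This does not depend on the orientation, so it is $\Ad_\varrho$-equivariant.

\begin{proposition}\label{pr:key}
The form $a$ is closed. If $d\zeta=a$ and $\xi=\zeta X$, then $L\xi^\perp=0$ and
\begin{equation}\label{eq:squares}
\calV(\xi)=|\nabla S|^2+\sum_i|\eta e_i|^2-\tfrac12\Delta|\eta|^2.
\end{equation}
\end{proposition}
\begin{proof}
We compute at a point where the frame $e_1,e_2$ is parallel for the connection of $g$, so that
$\nabla_ie_j=A(e_i,e_j)$. For sections $R$ of $\mathfrak{so}(E)$ and $w$ of $E$, the flat derivatives are
\[
d_vR=\nabla_vR-Rv\wedge X,\qquad d_vw=\nabla_vw+\la v,w\ra X.
\]
The components of $b$ and $c$ are
\begin{gather*}
b(e_1)=\nabla_2S,\qquad b(e_2)=-\nabla_1S,\\
c(e_1)=\eta e_2=Se_2+e_1,\qquad c(e_2)=-\eta e_1=-Se_1+e_2.
\end{gather*}
The part of $da(e_1,e_2)$ lying in $\mathfrak{so}(E)$ is
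\[
\nabla_1b(e_2)-\nabla_2b(e_1)+c(e_2)\wedge e_1-c(e_1)\wedge e_2=-\Delta S+\sum_ie_i\wedge\eta e_i,
\]
which vanishes by (\ref{eq:EL}). The remaining part is $w\wedge X$, where
\[
w=-b(e_2)e_1+b(e_1)e_2+\nabla_1c(e_2)-\nabla_2c(e_1)=-SH+\nabla_1e_2-\nabla_2e_1=0.
\]
So $a$ is closed.

Put $\tau=-\la\eta,J\ra$. The tangential part of $c(v)$ is $\tau v$. Since $d_v\xi=c(v)+\zeta v$ and $\zeta$ is skew,
the variation of the metric is $\dot g=2\tau g$. Differentiating again,
\begin{align*}
\Delta\xi&=\sum_i\big(d_ic(e_i)+a(e_i)e_i\big)+2\zeta X\\
&=\sum_i\big(\nabla_ic(e_i)+b(e_i)e_i\big)+4\tau X+2\xi.
\end{align*}
The last sum equals $S(\nabla_1e_2-\nabla_2e_1)+H=0$. Hence the variation of $H=\Delta X-2X$ is
$\Delta\xi-4\tau X-2\xi=0$. This says that $L\xi^\perp=0$.

Finally, $\dot g=2\tau g$ gives $\calV(\xi)=2\tau-\Delta\tau$. Pairing (\ref{eq:EL}) with $S=J+\eta$ gives
\[
\tfrac12\Delta|S|^2=|\nabla S|^2+\sum_i|\eta e_i|^2-2\tau.
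\]
Since $|S|^2=1-2\tau+|\eta|^2$, this is (\ref{eq:squares}).
\end{proof}

\begin{lemma}\label{le:decay}
We have $|\eta|+|\nabla\eta|=\calO(x^{3/4})$. Moreover $\zeta$ is continuous up to the boundary, and
$\|\del\zeta\|=\calO(x^{-1/2})$.
\end{lemma}
\begin{proof}
The map $\eta\mapsto\sum e_i\wedge\eta e_i$ is multiplication by $2$, $1$ and $0$ on the summands of
\[
\mathfrak{so}(E)=\wedge^2TY\oplus(TY\wedge NY)\oplus\wedge^2NY.
\]
Since $\Delta J=\calO(x^2)$, equation (\ref{eq:EL}) and Kato's inequality give $\Delta|\eta|\geq-Cx^2$. Lemma
\ref{le:barrier} with $m=0$, $\mu=\frac34$, followed by interior estimates, proves the first assertion.

Let $\eta'$ be the component of $\eta$ in the first two summands. The covariant derivatives of the projection onto
these summands are $\calO(x^2)$, so $\Delta|\eta'|\geq|\eta'|-Cx^2$. Taking $m=1$, $\mu=\frac32$, we obtain
$|\eta'|+|\nabla\eta'|=\calO(x^{3/2})$.

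Now let $v$ be a unit vector. The $\wedge^2NY$ component of $a(v)$ is $\calO(x^{3/4})$. It has the same size in the
norm $\|\cdot\|$, because unit normals are bounded in $\RR^{n,1}$. All the other components of $a(v)$ are
$\calO(x^{3/2})$, and so are $\calO(x^{1/2})$ in the norm $\|\cdot\|$ by (\ref{eq:Ad}). Therefore the coordinate
derivatives of $\zeta$ are $\calO(x^{-1/2})$. This is integrable in $x$, so $\zeta$ extends continuously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A totally geodesic surface attains the upper bound $-2\pi\chi(Y)$ for $\calA$ on minimal surfaces, so it is freely
critical.

Conversely, suppose that $Y$ is freely critical, and let $\phi$ be given by Proposition \ref{pr:crit}. Take $\zeta$ as
in Proposition \ref{pr:key}. Since $d\zeta$ is equivariant, $\zeta$ determines a cocycle. Write
$\zeta=\zeta_0+\zeta_1$, where $\zeta_1\in\calZ$ has the same cocycle and $\zeta_0$ is equivariant. For a disc we may
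take $\zeta_1=0$.

By Proposition \ref{pr:crit}, $I_\phi(\zeta_1X)=0$. By Lemma \ref{le:decay}, formula (\ref{eq:bdry}) applies to
$\zeta_0X$. Since $\sigma=3\phi_2$, it gives $I_\phi(\zeta_0X)=0$. Thus $I_\phi(\zeta X)=0$.

On the other hand, $L(\zeta X)^\perp=0$, so $I_\phi(\zeta X)$ is the integral of (\ref{eq:squares}). The term
$\Delta|\eta|^2$ contributes a boundary integral over $\{x=\e\}$ of size $\calO(\e^{3/2}\cdot\e^{-1})$, which tends to
zero. Hence
\[
0=I_\phi(\zeta X)=\calE(S).
\]
So $\nabla S=0$ and $\eta e_i=0$. Then $\tau=0$, and $|S|^2=1+|\eta|^2$ is constant. As $\eta$ decays, it vanishes.
Therefore $|A|=|\nabla J|=|\nabla S|=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:gap}]
It suffices to show that $Y$ is a disc. If $|A|^2\leq2$, then $|A(v,v)|\leq1$ for unit vectors $v$. The time coordinate
$X^0$ is a proper function on $Y$, and
\[
\nabla^2X^0(v,v)\geq X^0-\sqrt{(X^0)^2-1}>0.
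\]
So $Y$ is a disc. For the second case we use Bernstein's theorem \cite{Be} that $\calA(Y)\leq-2\pi$, with equality only
for a totally geodesic disc. If $\chi(Y)\leq0$, it gives $\int|A|^2=-4\pi\chi(Y)-2\calA(Y)>4\pi$.
\end{proof}

\section{Stable and degenerate critical points in $\HH^3$}
\subsection{Stable surfaces with connected boundary}
We shall use the following fact, which is \cite[Proposition 7.1]{AM}. If $\gamma$ is a $\calC^2$ Jordan curve in $S^2$,
then the closure of each component of $S^2\setminus\gamma$ contains an osculating circle of $\gamma$.

\begin{proof}[Proof of Theorem \ref{th:space}(a)]
Trivialize $NY$. By stability, any $\phi\in\calK$ is zero or a first eigenfunction, so it does not change sign. By
Proposition \ref{pr:crit}, neither does $\sigma$.

Suppose that $Y$ is not totally geodesic. Let $\Omega$ be a component of $S^2\setminus\gamma$, and let $p$ be a point
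whose osculating circle lies in $\overline\Omega$. Choose half-space coordinates $(y_1,y_2,z)$ in which $p$ is the
origin, this circle is the $y_1$-axis, and $\{y_2<0\}\subset\Omega$.

The function $w=y_2/z$ is linear in $X$, so $\Delta w=2w$ on $Y$. It is nonnegative by the convex hull property, and it
is not identically zero. Hence $w>0$. On a thin collar, $(\Delta-2)(x^2+x^3)\geq0$. The maximum principle then gives
$w\geq c_0x^2$ there, for some $c_0>0$.

The curvature of $\gamma$ vanishes at $p$. So along the curve in $Y$ lying over $p$, we have $w=u_3(p)z^2+o(z^2)$. Thus
$u_3(p)>0$; that is, $\sigma(p)$ is nonzero and points out of $\Omega$. Applying this to both components of
$S^2\setminus\gamma$ shows that $\sigma$ changes sign, which is a contradiction.
\end{proof}

\subsection{A degenerate critical point}
For $q>0$, let $\ell_q$ be the positive root of $\ell^4+\ell^2=q^2$. The spherical catenoid $C_q$ is the embedded
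minimal annulus
\[
X=\left(\sqrt{1+\ell^2}\cosh z_q(\ell),\ \pm\sqrt{1+\ell^2}\sinh z_q(\ell),\ \ell e^{i\theta}\right),
\qquad\ell\geq\ell_q,
\]
where
\[
z_q(\ell)=\int_{\ell_q}^\ell\frac{q\,dy}{(1+y^2)\sqrt{y^4+y^2-q^2}}.
\]
It is smooth up to the boundary, with defining function $1/\ell$. The function $z_q(\infty)$ is smooth and positive.
Substituting $y=\ell_q\cosh t$ gives
\[
z_q(\infty)\leq\int_0^\infty\frac{\ell_q\,dt}{1+\ell_q^2\cosh^2t},
\]
so it tends to $0$ both as $q\to0$ and as $q\to\infty$. Let $q_*$ be a point where it attains its maximum.

\begin{proof}[Proof of Theorem \ref{th:space}(b)]
Let $\phi$ be the Jacobi field on $C_{q_*}$ obtained by varying $q$. It is nonzero on the neck, since
$d\ell_q/dq\neq0$. For large $\ell$,
\[
|\phi|\leq\sqrt{1+\ell^2}\,|\del_qz_q(\ell)|,\qquad\del_qz_q(\ell)=\del_qz_q(\infty)+\calO(\ell^{-3}).
\]
At $q_*$ this gives $\phi=\calO(\ell^{-2})$. So $\phi\in\calK$, and $C_{q_*}$ is degenerate.

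Rotations about the axis and the reflection in the plane of the neck act transitively on the boundary. They preserve
both $\sigma$ and $\phi_2$, provided we use invariant collar coordinates. By Lemma \ref{le:lead}, $\phi_2\neq0$. Hence
$\sigma$ is a constant multiple of $\phi_2$, and Proposition \ref{pr:crit} shows that $C_{q_*}$ is critical.
\end{proof}

By \cite{PT}, $q_*$ is unique and $\calA(C_{q_*})=-4\pi\sqrt{2k^2-1}\,{\mathbf E}(k)\approx-11.78$. Here $k$ is
determined by the relation ${\mathbf K}(k)=2{\mathbf E}(k)$ between the complete elliptic integrals.

\section{Nondegenerate critical points which are not totally geodesic}
\subsection{M\"obius bands in $\HH^4$}
Fix an integer $m\geq3$ and put $k=2/m$. The Jacobi elliptic functions $\ns,\ds,\cs$ of modulus $k$ satisfy
\begin{gather*}
\ds^2=\ns^2-k^2,\qquad\cs^2=\ns^2-1,\\
\ns'=-\ds\cs,\qquad\ds'=-\ns\cs,\qquad\cs'=-\ns\ds.
\end{gather*}
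On $(0,2{\mathbf K})$ the first two functions are positive, and $\cs$ decreases from $+\infty$ to $-\infty$. Define
\begin{equation}\label{eq:band}
X(t,\theta)=\frac1{\sqrt2}\left(\frac{\sqrt{1+k^2}}{k}\ns t,\ \frac1k\,e^{ik\theta}\ds t,\ e^{i\theta}\cs t\right),
\qquad0<t<2{\mathbf K}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:space}(c)]
Put $c_\pm=\frac12(1\pm k^2)$ and $w=\ns^2-c_+$. Then $w\geq c_->0$ and $(w')^2=4(w+c_+)(w^2-c_-^2)$. The identities
above give
\[
\la X,X\ra=-1,\qquad X_{tt}+X_{\theta\theta}=2wX,\qquad|X_\theta|^2=w,\qquad\la X_t,X_\theta\ra=0.
\]
Pairing the second equation with $X$ gives $|X_t|^2=w$. So $X$ is a minimal immersion, with $g=w(dt^2+d\theta^2)$.

The function $tX$ is smooth and even in $t$ near $t=0$. In the hemisphere model the surface is
$(X^1,\ldots,X^4,1)/X^0$, so it is smooth up to the boundary and orthogonal to it. The same holds at $t=2{\mathbf K}$
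by symmetry.

A point of the image, including a boundary point, determines $\theta$ modulo $\pi m$. Once $\theta$ is chosen, it
determines $\cs t$ and hence $t$. So when $m$ is odd, the only identifications are generated by
$(t,\theta)\mapsto(2{\mathbf K}-t,\theta+\pi m)$. The image is then an embedded M\"obius band. Its boundary is the
curve $(k^{-1}e^{2i\theta/m},e^{i\theta})$, rescaled to lie in $S^3$, which is the $(2,m)$ torus knot. When $m$ is even
the image is an embedded annulus.

Write $A_{\theta\theta}=A(\del_\theta,\del_\theta)$ and $A_{t\theta}=A(\del_t,\del_\theta)$. We have
\begin{align*}
X_{\theta\theta}&=-\frac{w'}{2w}X_t+wX+A_{\theta\theta},&|X_{\theta\theta}|^2&=c_+w-c_-^2,\\
X_{t\theta}&=\frac{w'}{2w}X_\theta+A_{t\theta},&|X_{t\theta}|^2&=w(w+c_+),
\end{align*}
and $\la X_{\theta\theta},X_{t\theta}\ra=0$. Hence $A_{\theta\theta}\perp A_{t\theta}$, and
\[
|A_{\theta\theta}|^2=\frac{c_+c_-^2}{w},\qquad|A_{t\theta}|^2=\frac{c_-^2(w+c_+)}{w}.
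\]
Since $w\to\infty$ at the boundary, the first formula shows that $\sigma=0$. So the surface is critical.

These formul\ae\ also show that $\sum\la\psi,A(e_i,e_j)\ra^2\leq V|\psi|^2$, where $V=2c_-^2(w+c_+)w^{-3}$. For the
positive function $F=w^{-1/2}$ we compute
\[
\frac{\Delta F}{F}+V-2=\frac{c_+}{w}\left(1-\frac{c_-^2}{w^2}\right)-2
\leq\frac{2}{3\sqrt3}\,\frac{c_+}{c_-}-2<-\frac12,
\]
because $c_+/c_-=(m^2+4)/(m^2-4)\leq13/5$. For compactly supported $\psi$ we have
\[
\int|\nabla\psi|^2\geq\int\big|\nabla|\psi|\big|^2\geq-\int F^{-1}\Delta F\,|\psi|^2.
\]
Therefore $-L\geq\frac12$.
\end{proof}

\subsection{Arbitrary topological type}
The examples here come from the Gauss equation, as in Uhlenbeck's construction for closed surfaces \cite{Uh}.

\begin{proof}[Proof of Theorem \ref{th:top}]
A disc in $\HH^n/\Gamma$ lifts to $\HH^n$, so the first assertion follows from Theorem \ref{th:main}.

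Suppose that $\olY=\Sigma$ is not a disc. Fix a conformal structure on it, and let $h$ be the complete hyperbolic
metric on the interior. In suitable collar coordinates, $h=(ds^2+dx^2)/\sin^2x$. The complex double of $\olY$ has
positive genus. It therefore carries a nonzero holomorphic quadratic differential whose real part $B_0$ is invariant
under the antiholomorphic involution.

Put $B=B_0(J\,\cdot,\cdot)$. This is a trace-free, divergence-free symmetric tensor on $\olY$, with values in the
orientation line bundle. By the reflection symmetry, $B(\del_x,\del_x)$ vanishes on $\del Y$, and $|B|_h^2$ is even in
$x$.

The pair $g=e^{2u}h$, $A=\e B$ satisfies the Codazzi equation. It satisfies the Gauss equation if
\begin{equation}\label{eq:gauss}
\Delta_hu=e^{2u}-1+\tfrac12\e^2|B|_h^2e^{-2u}.
\end{equation}
By Lemma \ref{le:barrier}, $\Delta_h-2:x^{3/2}\Lambda^{2,\alpha}\to x^{3/2}\Lambda^{0,\alpha}$ is invertible. So for
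small $\e\neq0$, equation (\ref{eq:gauss}) has a small solution $u\in x^{3/2}\Lambda^{2,\alpha}$. We obtain an
equivariant minimal immersion $X$ into $\HH^3$, whose normal bundle is the orientation bundle.

We check its regularity at infinity. For $v=x^{-2}u\in H^1_{\mathrm{loc}}(\RR^6)$, equation (\ref{eq:gauss}) takes the
form $\Delta_6v=\Phi(s,x^2,v)$ with $\Phi$ smooth. The right side is bounded by $C(1+v^2)=\calO(x^{-1})$, which lies in
$L^4_{\mathrm{loc}}(\RR^6)$. Hence $v$ is bounded, and then smooth.

Write $g=e^{2U}(ds^2+dx^2)$, $E_1=e^{-U}X_s$ and $E_2=e^{-U}X_x$. Consider the frame
\[
P=x(X-E_2),\qquad R=x^{-1}(X+E_2),\qquad E_1,\qquad N.
\]
The coefficients of its Gauss--Weingarten equations are polynomials in $x$, the components of $A$, and
\[
(xe^U)^{\pm1},\qquad e^U-x^{-1},\qquad xU_x,\qquad x^{-1}(e^U+U_x),\qquad x^{-1}U_s.
\]
All of these are smooth up to $x=0$, so the frame extends smoothly. The same equations give $P_s=2E_1$ and $P_x=0$ at
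$x=0$. Since $2xX=P+x^2R$, the surface is a smooth immersion up to the boundary in the hemisphere model, and meets the
boundary orthogonally.

For small $\e$ the principal curvatures are at most $\frac12$ in absolute value. The normal exponential map then
induces on the normal bundle the hyperbolic metric
\[
d\rho^2+g\big((\cosh\rho-A\sinh\rho)\,\cdot\,,(\cosh\rho-A\sinh\rho)\,\cdot\,\big).
\]
This is bilipschitz to the convex cocompact metric $d\rho^2+\cosh^2\!\rho\;h$, and in particular it is complete. The
lifted bilipschitz map of $\HH^3$ extends to an equivariant homeomorphism of the closed ball. So the new manifold $M$
is also convex cocompact, and $\olY$ is embedded in $\overline M$.

Finally, $A\neq0$, while $\sigma=\e B(\del_x,\del_x)|_{x=0}=0$. Thus $Y$ is critical and not totally geodesic. It is
nondegenerate because $|A|^2\leq\frac12$.
\end{proof}

\section{Remaining questions}
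Suppose that $Y\subset\HH^3$ is a properly embedded critical point with connected boundary which is not a plane. It
must be degenerate by \cite{AM}, of positive genus by Theorem \ref{th:main}, and unstable by Theorem
\ref{th:space}(a). We have not been able to decide whether such a surface exists. The obstruction to our method is the
cohomology class of the form (\ref{eq:a}) in $H^1(Y;\frakg)$: when this class vanishes, the proof in \S 4 applies with
fixed holonomy.

We also do not know the best constant in the integral condition of Corollary \ref{co:gap}. It is at least $4\pi$, and
at most $\int_{C_{q_*}}|A|^2\approx23.56$. It is natural to ask whether $C_{q_*}$ has the least total curvature of all
minimal surfaces in $\HH^3$ which are not discs.

\end{document}
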